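\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\both}[1]{\overleftrightarrow{#1}}
\newcommand{\pt}{\mathrel{[\rangle}}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\EXP}{\textsc{ExpSpace}}

\title{Reversing Place Transition Nets With and Without Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Melgratti, Mezzina and Ulidowski gave every Place/Transition net (P/T net) a causal-consistent reversible version, and represented it by a finite net whose tokens carry entire causal histories. We determine how much of this information is needed. Two pure names per token always suffice, and one does not. We characterise the nets whose reversible version needs no colours at all, both with and without inhibitor arcs, and we construct representations that preserve concurrency. For every net, the least number of bits needed to reverse $n$ firings is $\Theta(1)$, $\Theta(\log n)$, $\Theta(n)$ or $\Theta(n\log n)$. Deciding whether colours can be removed, and deciding each boundary between the memory classes, is \EXP-complete. No boundedness assumption is made on the net.
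\end{abstract}

\section{Introduction}

Undoing a step of a concurrent computation is a basic operation in debugging, in rollback recovery and in models of chemical reactions. The usual discipline is \emph{causal-consistent reversibility}~\cite{DK04}, under which a step may be undone exactly when none of its consequences remains. A system that follows this discipline must remember something about its past. This paper is about how much.

For P/T nets, such a semantics was given by Melgratti, Mezzina and Ulidowski~\cite{MMU20}. They unfold the net, add a reverse for every event, and prove the result causal-consistent. Since the unfolding may be infinite, their final theorem~\cite[Theorem~6.10]{MMU20} represents it by a finite coloured net in which each token carries its causal history. This takes infinitely many colours whenever the net has an infinite run. Finitely many colours are known to suffice for acyclic reversing nets~\cite{BGM18}, but we know of no result that says when they suffice in the presence of cycles.

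\begin{figure}[h]
\centering
\begin{tabular}{llll}
net & initial marking & transitions & what reversal needs\\\hline
$N_1$ & $a+b$ & $t=a+b\pt a+b$ & a counter\\
$N_2$ & $a$ & $s=a\pt b$,\quad $t=b\pt b$ & a counter with a zero test\\
$N_3$ & $a$ & $s=a\pt a$,\quad $t=a\pt a$ & $\Theta(n)$ bits\\
$N_4$ & $a+c$ & $s=a\pt a+b$,\quad $t=b+c\pt c$ & $\Theta(n\log n)$ bits
\end{tabular}
\caption{Four nets; $m\pt m'$ consumes $m$ and produces $m'$.}\label{fig:four}
\end{figure}

Consider the nets in Figure~\ref{fig:four}. After $n$ firings of $N_1$, the colours of~\cite{MMU20} are terms of size at least $2^n$, although an extra place that counts the firings is enough. In $N_2$ a counter is not quite enough, because $s$ may be undone only when the counter is zero. The net $N_3$ has to remember a word, and $N_4$ the order in which the tokens of $b$ were used. So we ask:
\begin{quote}\centering
\emph{Given a P/T net, what is the least that a finite net must record in order to reverse it?}
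\end{quote}
We keep the semantics of~\cite{MMU20} unchanged, up to isomorphism of reachability graphs, and prove the following for arbitrary finite P/T nets.
\begin{itemize}
\item Uncoloured tokens and inhibitor arcs suffice if and only if the number of simultaneously enabled events is bounded and no two cycles starting at the same configuration are in conflict (Theorem~\ref{th:inh}).
\item An ordinary P/T net, or equivalently a finite set of colours, suffices if and only if, in addition, every event of a cycle belongs to a cycle starting at the initial configuration (Theorem~\ref{th:pt}).
\item Histories can always be replaced by two names per token, but not always by one (Theorem~\ref{th:names}).
\item The optimal memory of each net has one of exactly four orders of growth (Theorems~\ref{th:growth} and~\ref{th:memory}).
\item The corresponding decision problems are \EXP-complete (Theorem~\ref{th:complexity}).
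\end{itemize}

Our problem differs from that of adding reverse transitions to a net without changing its reachable markings~\cite{BKMP18,ML19}. There, a backward step need not retrace the computation that took place.

\section{Background}

\subsection{P/T nets and their unfoldings}

Throughout, $N$ is a finite P/T net with places $P$, transitions $T$ and initial marking $m_0\neq0$. Markings, presets $\pre t$ and postsets $\post t$ are vectors in $\mathbb N^P$, ordered componentwise. As in~\cite{MMU20}, presets and postsets are nonzero. Constants in asymptotic notation depend on $N$. The \emph{slots} of $t$ are the triples $(t,p,i)$ with $1\le i\le\post t(p)$. The \emph{initial slots} are the triples $(\bot,p,i)$ with $1\le i\le m_0(p)$.

The \emph{unfolding} $\U$ of $N$~\cite{NPW81,MMU20} is an occurrence net whose \emph{conditions} and \emph{events} are labelled, by a map $f$, with places and transitions of $N$. It has one initial condition for each initial slot. For every $t$ and every set $H$ of pairwise concurrent conditions with $f(H)=\pre t$, it has one event with label $t$ and preset $H$. That event has one postcondition for each slot of $t$.

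We write $\le$ for causality and $[y]$ for the set of events $e\le y$. Distinct events with a common precondition are in \emph{direct conflict}, and a set with no such pair is \emph{conflict-free}. A \emph{configuration} $C$ is a finite, downward closed, conflict-free set of events. Its \emph{cut} $\cut(C)$ consists of the conditions that are initial or produced by $C$ and are not consumed by $C$. We put $\mk(C)=f(\cut(C))$. An event is \emph{enabled} at $C$ if its preset lies in $\cut(C)$.

For a set $X$ of pairwise concurrent conditions, $\U(X)$ is the part of $\U$ generated from $X$. A label-preserving injection $X\to Y$ between two such sets extends uniquely to an embedding $\U(X)\to\U(Y)$ that preserves labels and the slots of produced conditions. A bijection extends to an isomorphism. In particular, whatever can happen after $A$ can be \emph{copied} after any $A'$ with $\mk(A')\ge\mk(A)$.

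\subsection{Reversible versions and their representations}

The reversible version of $N$ in~\cite{MMU20} is $\U$ together with the \emph{mirror} of each event, that is, a transition with preset and postset exchanged. The mirror of $e$ is enabled at $\cut(C)$ exactly when $e$ is maximal in $C$, and distinct configurations have distinct cuts. Its reachability graph is therefore the following.

\begin{defi}
The states of $\R(N)$ are the configurations, with $\emptyset$ initial. For each $e$ enabled at $C$ there are \emph{moves} $C\to C\cup\{e\}$ labelled $f(e)$ and $C\cup\{e\}\to C$ labelled $\rev{f(e)}$. Two moves from the same state are \emph{independent} if they consume disjoint sets of conditions.
\end{defi}

\begin{defi}[Representation]
A \emph{representation} of $N$ is a finite net, with transitions labelled in $T\cup\rev T$, whose reachability graph is isomorphic to $\R(N)$, respecting initial states. The net may have colours or inhibitor arcs (zero tests) when we say so.

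A representation is \emph{distributed} if every firing consumes a token and independent moves are realised by firings that do not interfere. This means that they consume no tokens with the same place and colour, and that neither marks a place inhibiting the other.
\end{defi}

A representation inherits causal consistency from~\cite{MMU20}. A coloured net in which only finitely many colours occur expands to a finite P/T net, with one place for each pair of a place and a colour. Having finitely many colours is thus the same as having none.

The \emph{growth} $g(n)$ of $N$ is the number of configurations with at most $n$ events. We say that $N$ has \emph{bounded degree} if there is a bound on the number of events enabled at a configuration. All bounded nets have bounded degree, and so do some unbounded ones.

\section{Properties of Cycles}

\begin{defi}[Cycles]
A \emph{cycle at} a configuration $A$ is a nonempty set $D$ of events, disjoint from $A$, such that $A\cup D$ is a configuration and $\mk(A\cup D)\ge\mk(A)$. Let $E(A)$ be the union of all cycles at $A$. The net is
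\begin{itemize}
\item \emph{cycle-compatible} if $E(A)$ is conflict-free for every $A$;
\item \emph{cycle-initial} if $E(A)\subseteq E(\emptyset)$ for every $A$.
\end{itemize}
\end{defi}

\begin{exa}
The nets $N_1$, $N_2$ and $N_3$ have bounded degree. The first has both properties. The second is cycle-compatible, but it is not cycle-initial because $E(\emptyset)=\emptyset$. The third is cycle-initial but not cycle-compatible.
\end{exa}

\begin{lem}\label{lem:exp}
If $N$ is not cycle-compatible, then $g(n)\ge2^{\Omega(n)}$.
\end{lem}
\begin{proof}
Let $D_1,D_2$ be cycles at $A$ whose union is not conflict-free. Starting from $A$, perform $k$ rounds. In each round copy both cycles along one injection and execute one of the two copies. The marking after each round is at least $\mk(A)$. Different sequences of choices are in conflict where they first differ, so we obtain $2^k$ configurations of size $O(k)$.
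\end{proof}

A place is \emph{active} at a marking $m$ if some firing sequence from $m$ consumes from it. An inactive place stays inactive along every firing sequence.

\begin{lem}\label{lem:active}
Let $N$ have bounded degree.
\begin{enumerate}
\item There is $B$ such that $m(p)\le B$ whenever $m$ is reachable and $p$ is active at $m$.
\item If $m$ is reachable and $m'\ge m$ is reachable from $m$, then $m$ and $m'$ agree on the places active at $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a shortest sequence from $m$ that enables a consumer $t$ of $p$. It does not decrease $p$. If $m(p)>\pre t(p)$, then at least $\binom{m(p)}{\pre t(p)}\ge m(p)$ events are enabled at its end.

(2) The sequence from $m$ to $m'$ can be repeated, and a place active at $m$ is active at every larger marking. A surplus on such a place would contradict~(1).
\end{proof}

We next show that $E(A)$ is generated by finitely many marked graphs. The arguments with circuits are in the style of~\cite{CHEP71}.

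\begin{defi}[Ring]
A \emph{ring} is a finite strongly connected net with arcs of weight one, in which each place has one producer and one consumer. It comes with a set $X$ of places, its \emph{gates}, such that
\begin{itemize}
\item every place lies on a circuit containing exactly one gate, and
\item some firing sequence from the marking $X$ fires each transition exactly once.
\end{itemize}
A ring is labelled in $N$ by a map $f$ with $f(\pre d)=\pre{f(d)}$ for each transition $d$. The output places of $d$ are assigned to distinct slots of $f(d)$ with matching labels. The remaining slots are the \emph{waste} of $d$.
\end{defi}

\begin{lem}[Periodicity Lemma]\label{lem:period}
Let $N$ have bounded degree and let $E(A)$ be conflict-free. There are disjoint sets $X_1,\dots,X_r\subseteq\cut(A)$, cycles $D_i$ at $A$ that consume exactly $X_i$ from $\cut(A)$, and label-preserving injections $\sigma_i$ from $X_i$ to the conditions produced but not consumed by $D_i$, with the following properties. Put $K_i=\bigcup_{k\ge0}\sigma_i^k(D_i)$.
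\begin{enumerate}
\item $E(A)=K_1\cup\dots\cup K_r$.
\item Each event of $K_i$ lies below all but finitely many events of $K_i$.
\item Identifying each $x\in X_i$ with $\sigma_i(x)$ turns $D_i$ and the conditions it consumes into a ring $W_i$ with gates $X_i$.
\item Each condition produced by $E(A)$ on a place active at $\mk(A)$ is consumed by $E(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
If there is no cycle at $A$, take $r=0$. Otherwise choose a cycle $D$ for which the set $X$ of conditions consumed from $\cut(A)$ is maximal. No cycle at $A$ consumes a condition $b\in\cut(A)\setminus X$. If one did, we could copy it after $D$ along an injection that fixes $b$, and obtain a cycle consuming both $X$ and $b$.

In this proof, ``active'' means active at $\mk(A)$. By Lemma~\ref{lem:active}(2) there is a label-preserving bijection $\sigma$ from $X$ onto the conditions on active places that $D$ produces and does not consume. It extends to an embedding of $\U(X)$ into itself. Each set $D\cup\sigma(D)\cup\dots\cup\sigma^k(D)$ is a cycle at $A$, so $K=\bigcup_k\sigma^k(D)$ lies in $E(A)$. Moreover, $K$ consumes $X$ and every condition that it produces on an active place. A minimal event of $E(A)\setminus K$ would consume one of these conditions, and so be in direct conflict with an event of $K$. Hence $E(A)=K$, and (4) holds.

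Let $W$ be the net with transitions $D$ and places $\pre D$, in which each $x\in X$ is identified with $\sigma(x)$. Every place has one producer and one consumer. Suppose that a place $y$ lies on no circuit. Let $Z$ be the set of transitions from which the producer of $y$ can be reached in $W$, that producer included. Then $Z$ is closed under predecessors and does not contain the consumer of $y$. Firing each member of $Z$ once replaces every token consumed and adds a token on the active place $f(y)$. This contradicts Lemma~\ref{lem:active}(2).

So each $y$ lies on a circuit. The circuit contains some number $j\ge1$ of places of $X$, since $D$ is acyclic, and it yields $\sigma^k(y)<\sigma^{k+j}(y)$ for all $k$. Let $L$ be a common multiple of these numbers. Replace $\sigma$ by $\sigma^L$ and $D$ by $D\cup\dots\cup\sigma^{L-1}(D)$, which leaves $K$ unchanged. Now $y<\sigma(y)$ for every $y\in\pre D$, so every place of the new $W$ lies on a circuit with exactly one place of $X$. The connected components $W_i$ of $W$ are therefore rings. Taking the corresponding parts of $D$, $X$ and $\sigma$ gives (1) and (3).

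For $d,d'\in D_i$, a path from $d$ to $d'$ in $W_i$ gives some $j$ with $\sigma^k(d)\le\sigma^{k+j}(d')$ for all $k$. Also $\sigma^l(d')<\sigma^{l+1}(d')$ for all $l$. This proves (2).
\end{proof}

Call a transition system \emph{monotone} if its states carry a well-quasi-order under which a larger state can perform every sequence of labels that a smaller one can. Reachability graphs of P/T nets are monotone by Dickson's lemma. So are those of nets with reset or transfer arcs.

\begin{lem}\label{lem:mono}
If $N$ has bounded degree, is cycle-compatible, and $\R(N)$ is monotone, then $N$ is cycle-initial.
\end{lem}
\begin{proof}
Suppose $e\in E(A)\setminus E(\emptyset)$. Let $K=\bigcup_k\sigma^k(D)$ be the set $K_i$ of Lemma~\ref{lem:period} that contains $e$. All but finitely many events of $K$ lie above $e$, and $E(\emptyset)$ is downward closed. Hence $c=|(A\cup K)\cap E(\emptyset)|$ is finite.

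Consider the configurations $A\cup D\cup\dots\cup\sigma^j(D)$, where $j$ ranges over the multiples of $c+1$. Two of them, $C\subsetneq C'$, are increasing in the well-quasi-order. Some sequence of reverse labels leads from $C$ to $\emptyset$. The same sequence then leads from $C'$ to a configuration $D'\subseteq C'$ with
\[
|D'|=|C'|-|C|>c,\qquad \mk(D')=m_0+\mk(C')-\mk(C)\ge m_0 .
\]
So $D'$ is a cycle at $\emptyset$ with more than $c$ events in $A\cup K$, a contradiction.
\end{proof}

\section{Reversing Without Colours}\label{sec:nocol}

Until the end of the proof of Lemma~\ref{lem:correct}, we assume that $N$ has bounded degree and is cycle-compatible. We first fold $\U$ onto a finite safe net whose only circuits lie in rings. We then reverse that net by counting the turns of each ring.

\subsection{Covers}

\begin{defi}[Cover]
The net with no transitions and one marked place for each initial condition is a \emph{cover}. If $S$ is a cover, then so is the result of either of the following steps.
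\begin{itemize}
\item[(T)] Take $t\in T$ and a set $H$ of places with $f(H)=\pre t$, such that no transition labelled $t$ has preset $H$. Add such a transition, with a new output place for each slot of $t$.
\item[(R)] Take a set $X$ of places without consumers, and add a ring whose gates are the places of $X$, respecting labels. This step is allowed only if
\begin{itemize}
\item[($*$)] every firing sequence of $S$ that marks a place of $X$ has a firable permutation passing through a marking $M$ with $f(M)\ge f(X)$.
\end{itemize}
\end{itemize}
New places are unmarked. A cover obtained from $S$ by such steps is an \emph{extension} of $S$.
\end{defi}

Condition ($*$) is trivial when $X$ is initially marked. In a cover, no two transitions have the same label and preset. Also, no transition produces on an input place of a transition from an earlier step. A firing sequence therefore remains firable if we move the transitions of the earlier steps to the front, or if we delete those of the later steps.

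\begin{lem}\label{lem:safe}
Every cover is safe, and a transition added by \textup{(T)} fires at most once in any firing sequence. Each gate is either initially marked or an output of such a transition. Its producer in the ring cannot fire before the gate has been marked in this way.
\end{lem}
\begin{proof}
We use induction on the steps. The claims about earlier steps persist, as we see by deleting the new transitions from a firing sequence. Only the gates of a new ring need further attention.

If a transition just added by (T) fired twice, deleting its firings would leave two tokens on an input place in the previous cover. So it fires at most once, and its output places are safe.

Consider a step (R). The places of $X$ had no consumers, so they belong to no earlier ring. By safety of the previous cover, each receives at most one token from outside the new ring, counting an initial token. Transitions of the ring preserve the number of tokens on each of its circuits. A circuit whose only gate is $x$ therefore has no token until $x$ is marked from outside, and one token afterwards. Every place of the ring lies on such a circuit, and the producer of $x$ lies on the one through $x$.
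\end{proof}

A cover $S$ determines a partial map $\varphi$ from $\U$ to $S$.
\begin{itemize}
\item Initial conditions go to their own places.
\item An event $e$ goes to the transition with label $f(e)$ and preset $\varphi(\pre e)$, provided that $\varphi$ is defined on $\pre e$ and this transition exists. We then call $e$ \emph{covered}.
\item A postcondition of a covered event $e$ goes to the output of $\varphi(e)$ in the same slot. If that slot is waste, we call the condition \emph{waste}.
\end{itemize}
Extending $S$ extends $\varphi$. Any linearisation of a configuration $C$ of covered events maps to a firing sequence of $S$. This sequence ends in the image $M(C)$ of the non-waste part of $\cut(C)$. By safety, $\varphi$ is injective on that part. Hence the transitions enabled at $M(C)$ correspond bijectively to the covered events enabled at $C$.

\begin{lem}\label{lem:waste}
No event of $\U$ consumes a waste condition.
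\end{lem}
\begin{proof}
Let $b$ be a waste postcondition of $e$. Then $\varphi(e)$ belongs to a ring, added to some cover $S$ at gates $X$. Map a linearisation of $[e]$ to a firing sequence and move the transitions of $S$ to the front. This front part marks a gate. By ($*$), there is a firing sequence of $N$ that leads to $\mk([e])$ through a marking $m\ge f(X)$.

Firing every transition of the ring once gives a sequence of $N$ from $m$ whose effect is nonnegative, and is positive on $f(b)$. By Lemma~\ref{lem:active}(2), $f(b)$ is inactive at $m$. It is therefore inactive at $\mk([e])$.
\end{proof}

Consequently, if all proper causes of an event are covered, the event is either covered already or becomes so after one step (T).

\begin{lem}\label{lem:ring}
If a cover $S$ covers the configuration $A$, then some extension of $S$ covers $E(A)$.
\end{lem}
\begin{proof}
We treat the sets $K_i$ of Lemma~\ref{lem:period} one at a time, and drop the index. Suppose that $e\in K$ is not covered by the current cover $S$. By Lemma~\ref{lem:period}(2), there are $k<l$ such that every condition of $\sigma^k(X)$ lies above $e$, and every condition of $\sigma^l(X)$ lies above every condition of $\sigma^k(X)$.

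Cover the events of $D,\sigma(D),\dots,\sigma^{l-1}(D)$ by steps (T), period by period and in causal order. Let $S_k$ and $S_l$ be the covers obtained after $k$ and $l$ periods. These steps produce only on new places, so an event that is mapped to a transition of $S$ was covered by $S$ already. Thus $e$ and all events above it in these periods are mapped to new transitions.

Each new transition fires at most once. So each new place is the image of at most one condition produced in these periods. It follows that $Z=\varphi(\sigma^k(X))$ has no consumers in $S_k$, and that $X'=\varphi(\sigma^l(X))$ has none in $S_l$.

We check ($*$) for $X'$ in $S_l$. Each place of $Z$ is joined to each place of $X'$ by a path of new nodes. Every place on this path has a single producer and no initial token. A firing sequence that marks a place of $X'$ must therefore mark every place of $Z$ at some time. After moving the transitions of $S_k$ to the front, it passes through a marking containing $Z$. Finally, $f(Z)=f(X')$.

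Now add the ring $W$, identifying its gate $x$ with $\varphi(\sigma^l(x))$. Then $\varphi(\sigma^j(d))=d$ for all $d\in D$ and $j\ge l$, so $K$ is covered.
\end{proof}

\begin{lem}[Covering Lemma]\label{lem:cover}
Some cover covers every event of $\U$. If $N$ is cycle-initial, the cover can be chosen with all gates initially marked.
\end{lem}
\begin{proof}
The \emph{active part} of a marking is obtained by emptying its inactive places. Let the \emph{rank} of a reachable marking $m$ be the number of distinct active parts of markings reachable from $m$. It is finite by Lemma~\ref{lem:active}(1). If $m''$ is reachable from $m$ and has the same active part, then $m''\ge m$, because inactive places never decrease. So a marking $m'$ reachable from $m$ has smaller rank whenever no marking $\ge m$ is reachable from $m'$.

We show by induction on the rank of $\mk(A)$ that every cover which covers $A$ has an extension which covers all configurations containing $A$. The first assertion is the case $A=\emptyset$.

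By Lemma~\ref{lem:ring}, we may assume that $E(A)$ is covered. An \emph{exit} is a pair $(A',e)$, where $A'$ is a configuration with $A\subseteq A'\subseteq A\cup E(A)$ and $e\notin E(A)$ is enabled at $A'$. Its \emph{type} is $(M(A'),f(e),\varphi(\pre e))$. There are finitely many types. Choose one exit $(A',e)$ of each type, and process the chosen exits in turn: cover $e$, and apply the induction hypothesis to $A'\cup\{e\}$. The rank has dropped, since otherwise $e$ would belong to a cycle at $A$.

Let $(A'',e')$ be another exit of the same type. Then $e'$ is covered too, and $M(A''\cup\{e'\})=M(A'\cup\{e\})$. This gives a bijection between the non-waste parts of the two cuts, and it extends to an isomorphism that commutes with $\varphi$. By Lemma~\ref{lem:waste}, every configuration containing $A''\cup\{e'\}$ is covered as well. This completes the induction, since a configuration containing $A$ either lies in $A\cup E(A)$ or contains $A'\cup\{e\}$ for some exit.

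If $N$ is cycle-initial, begin by adding the rings of Lemma~\ref{lem:period} for $A=\emptyset$, with the initial places as gates. This covers $E(\emptyset)$, and hence every $E(A)$. The induction then adds no further ring.
\end{proof}

\subsection{Reversing a cover}

\begin{defi}
Let $S$ cover all events. The net $\both S$ is obtained as follows.
\begin{enumerate}
\item For every gate $x$, add an unmarked place $c_x$ as a further output of the producer of $x$ in its ring.
\item Add the mirror $\rev s$ of every transition $s$ of the resulting net.
\item If $s$ was added by (T) and has a gate $x$ as an output, let $c_x$ inhibit $\rev s$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:correct}
The net $\both S$ is a distributed representation of $N$.
\end{lem}
\begin{proof}
Let $\mu(C)$ be $M(C)$ together with, on each $c_x$, one token for every event of $C$ that is mapped to the ring producer of $x$. Forward firings at $\mu(C)$ correspond to the events enabled at $C$.

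We claim that $\rev s$ is enabled at $\mu(C)$ if and only if $C$ has a maximal event $e$ with $\varphi(e)=s$. Fix a linearisation of $C$ and its image in $S$. By safety, a token on a place is the last one that was put there. A place that is not a gate has at most one producer. By Lemma~\ref{lem:safe}, a token on a gate $x$ comes from the ring if and only if $c_x$ is nonempty. So $\rev s$ is enabled if and only if every output place of $s$ in $S$ holds a token put there by $s$.

There is at least one such place, and all these tokens must come from the last firing of $s$. The condition thus says that some event $e\in C$ with $\varphi(e)=s$ has all its non-waste postconditions in $\cut(C)$. By Lemma~\ref{lem:waste}, this means that $e$ is maximal, which proves the claim. The event $e$ is unique, and firing $\rev s$ gives $\mu(C\setminus\{e\})$.

Next, $\mu$ is injective. Suppose $\mu(C)=\mu(C')$, and argue by induction on $|C|$. If $C=\emptyset$, no mirror is enabled, so $C'=\emptyset$. Otherwise the claim gives maximal events $e\in C$ and $e'\in C'$ with $\varphi(e)=\varphi(e')$. By induction, $C\setminus\{e\}=C'\setminus\{e'\}$. Both events are enabled at this configuration and have the same image, so $e=e'$.

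Finally, independent moves use disjoint places of $S$, because $\varphi$ is injective on cuts, and each $c_x$ has a single consumer. A mirror inhibited by $c_x$ consumes from $x$. By safety, a forward firing independent of it cannot produce on $x$, and so cannot produce on $c_x$.
\end{proof}

We now drop the assumptions on $N$.

\begin{thm}[Inhibitor arcs]\label{th:inh}
The following are equivalent.
\begin{enumerate}
\item $N$ has a representation by a finite uncoloured net with inhibitor arcs.
\item $N$ has bounded degree and polynomially bounded growth.
\item $N$ has bounded degree and is cycle-compatible.
\end{enumerate}
The representation can then be chosen distributed.
\end{thm}
\begin{proof}
Assume (1). The degree is at most the number of transitions of the representation. After $n$ firings each place holds $O(n)$ tokens, so only polynomially many markings can have been reached. This gives (2). Lemma~\ref{lem:exp} gives (2)$\Rightarrow$(3), and Lemmas~\ref{lem:cover} and~\ref{lem:correct} give (3)$\Rightarrow$(1).
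\end{proof}

\begin{thm}[P/T nets]\label{th:pt}
The net $N$ has a representation by a finite P/T net, or equivalently one with finitely many colours, if and only if it has bounded degree, is cycle-compatible and is cycle-initial. The representation can then be chosen distributed, and to consist of a finite net together with the mirrors of its transitions.
\end{thm}
\begin{proof}
The conditions are necessary by Theorem~\ref{th:inh} and Lemma~\ref{lem:mono}. Conversely, Lemma~\ref{lem:cover} gives a cover $S$ in which all gates are initially marked. Then no gate is an output of a transition added by (T), so $\both S$ has no inhibitor arcs.
\end{proof}

\begin{rem}
For safe $N$, both theorems remain true if the representation is only required to be bisimilar to $\R(N)$. Indeed, two bisimilar configurations can be undone completely along the same sequence of labels, and in a safe net this sequence determines the configuration. Choosing a bisimilar marking for each configuration is then injective. This is all that the counting argument and Lemma~\ref{lem:mono} need.
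\end{rem}

\section{Reversing With Colours}

\subsection{Two names per token}

In a \emph{net with names}, a colour consists of a value from a fixed finite set and a tuple of names from an infinite set. Transitions may compare names for equality and create names that do not occur in the current marking. Markings are identified up to renaming. With one name per token, this is essentially the model of~\cite{RF11}. The construction below adapts the tagged memories of reversible process calculi~\cite{LMS16}.

\begin{thm}[Names]\label{th:names}
Every $N$ has a distributed representation with at most two names per token. The marking for a configuration of $n$ events has $O(n)$ tokens, each of $O(\log n)$ bits. The net $N_2$ has no representation with at most one name per token.
\end{thm}
\begin{proof}
Write $p_\iota$ for the place in a slot $\iota$, and add to $P$ a place $\mathsf{mem}$. The initial marking has a token $p_\iota(\iota,x_0)$ for each initial slot $\iota$. For every $t$ and all slots $\iota_1,\dots,\iota_k$ with $\sum_jp_{\iota_j}=\pre t$, take the following transition, in which $y$ is fresh, and its mirror:
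\[
\sum_jp_{\iota_j}(\iota_j,x_j)\ \pt\ \sum_{\iota\text{ slot of }t}p_\iota(\iota,y)+\sum_j\mathsf{mem}(\iota_j,x_j,y).
\]

Given $C$, assign distinct names to its events, all different from $x_0$. The \emph{code} of a condition is its slot together with the name of its producer, or $x_0$ if it is initial. Let $\mu(C)$ contain the code of each condition of $\cut(C)$, on its place. For each condition consumed by an event $e\in C$, let it contain on $\mathsf{mem}$ the code followed by the name of $e$.

The slots that accompany a name reveal the label of its event. The tokens on $\mathsf{mem}$ that end with this name reveal its preset. By induction along causality, $\mu(C)$ determines $C$, even up to renaming.

A forward firing selects a subset of $\cut(C)$ labelled $\pre t$, and yields $\mu(C\cup\{e\})$ for the corresponding event $e$. A mirror is enabled exactly when all postconditions of the event $e$ named $y$ are in the cut. It then consumes all the memory tokens of $e$ and yields $\mu(C\setminus\{e\})$. Independent moves consume different tokens. The bounds on size follow by using the names $0,\dots,n$.

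With one name per token, a marking up to renaming is a vector of nameless tokens together with a finite multiset of vectors, one for each name. Embedding is a well-quasi-order on these by the lemmas of Dickson and Higman, and firing is compatible with it~\cite{RF11}. So the reachability graph is monotone. By Lemma~\ref{lem:mono}, $\R(N_2)$ is not.
\end{proof}

\subsection{Optimal memory}

We use the Karp--Miller coverability graph $G$ of $N$~\cite{KM69}. It is finite, its nodes are vectors in $(\mathbb N\cup\{\omega\})^P$, and its root is $m_0$. For each node $x$ and each $t$ with $x\ge\pre t$, one edge labelled $t$ leads to $x-\pre t+\post t$, possibly with further entries raised to $\omega$. Every firing sequence labels a path from the root, whose last node agrees on its finite entries with the marking reached. Let $x[k]$ be $x$ with $\omega$ replaced by $k$. We need the following standard pumping property; compare the witness runs of~\cite{Dem13}.

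\begin{lem}\label{lem:pump}
For every node $x$ of $G$ and every $k\ge1$, a marking $\ge x[k]$ is reachable in $O(k)$ firings.
\end{lem}
\begin{proof}
We follow a branch of the Karp--Miller tree. The property holds at the root, and an ordinary firing preserves it. An acceleration at $z$ uses the word $w$ leading from an ancestor $y\le z$ to $z$. This word is firable from $z$. Its effect is nonnegative on the finite entries of $z$, and positive on those raised to $\omega$. Reach a marking $\ge z[ck]$ for a large enough constant $c$, and fire $w^k$.
\end{proof}

An edge of $G$ is \emph{inner} if it lies on a circuit. An inner edge creates no new $\omega$, and a path has at most $|G|$ edges that are not inner. Let $h$ bound the finite entries of all nodes. A transition or event is \emph{unary} if it consumes exactly one token. Consider two properties.
\begin{itemize}
\item[(F)] Some inner edge leaves a node $x$ by a non-unary transition $t$ that consumes from a place $p$ with $x(p)=\omega$.
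\item[(W)] Some node is $\omega$ on all the input places of some transition.
\end{itemize}

\begin{thm}[Growth]\label{th:growth}
If $\U$ is finite, then $g$ is bounded. Otherwise:
\begin{enumerate}
\item if \textup{(F)} holds, then $g(n)=2^{\Theta(n\log n)}$;
\item if \textup{(F)} fails, and either \textup{(W)} holds or $N$ is not cycle-compatible, then $g(n)=2^{\Theta(n)}$;
\item in the remaining case, $n<g(n)\le n^{O(1)}$ for $n\ge2$.
\end{enumerate}
\end{thm}
\begin{proof}
A configuration of at most $n$ events enables $n^{O(1)}$ events. Hence $g(n)\le2^{O(n\log n)}$ always holds. Also, an infinite $\U$ has configurations of every size, so that $g(n)>n$.

(1) Let $w$ label a circuit of $G$ that starts with the edge in (F). By Lemma~\ref{lem:pump}, in $O(k)$ firings we reach a marking from which $w^k$ can be fired while $p$ keeps at least $k+|\pre t|$ tokens. At the first firing in each copy of $w$, select all preconditions but one by a fixed rule, leaving one token of $p$ to be chosen. Select all other events by a fixed rule too. There are at least $k$ choices each time. Since $t$ is not unary, the alternatives share a precondition. Different sequences of choices are therefore in conflict where they first differ. This gives $k^k$ configurations of size $O(k)$.

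(2) If (W) holds, Lemma~\ref{lem:pump} gives $k$ concurrent enabled events after $O(k)$ firings, and so $2^k$ configurations of size $O(k)$. If $N$ is not cycle-compatible, Lemma~\ref{lem:exp} gives the lower bound.

For the upper bound we encode a configuration $C$ of at most $n$ events. Order conditions by the time of their creation, breaking ties by slot. List the events of $C$ as follows. If some unary event of $C$ is enabled, take the one with the oldest precondition. Otherwise take any enabled event of $C$. We record two kinds of data.
\begin{itemize}
\item When a condition is created, record the label of the unary event of $C$ that consumes it, or that there is none. This takes $O(n)$ bits in all, and lets a decoder perform all unary steps unaided.
\item For a non-unary event, record its label and the position of each precondition among the tokens then on its place, using a self-delimiting code.
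\end{itemize}
Since (F) fails, along an inner edge these positions are at most $h$. At most $|G|$ other edges occur, each costing $O(\log n)$ bits. So $C$ has a code of $O(n)$ bits.

(3) Here no inner edge consumes from a place with entry $\omega$. For non-unary transitions this is the failure of (F), and for unary ones it follows from the failure of (W). Pairwise concurrent events are enabled together at some configuration. Since (W) fails, at most $h$ of them have the same label. So a set of pairwise concurrent events has at most $q=h|T|$ members.

Cut a linearisation of a configuration at its edges that are not inner. There are at most $|G|$ of these, each with $n^{O(1)}$ choices of event. Consider a nonempty segment of inner edges that starts at a configuration $A$ and a node $x$. Prolong it by a path of $G$ back to $x$. This path is firable, because it consumes only from places on which $G$ is exact. The prolonged segment restores those places and decreases no others, so it is a cycle at $A$.

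The events of the segment thus form a downward closed subset of $E(A)$. This set is conflict-free, so by Dilworth's theorem~\cite{Dil50} it is a union of $q$ chains. The subset is determined by the number of its events in each chain. Given $A$ and $x$, there are therefore at most $(n+1)^q|G|$ possibilities for the events of the segment and its final node. Multiplying over a bounded number of segments gives a polynomial.
\end{proof}

The \emph{memory} of a representation, with markings written as bit strings, is the greatest length of a marking for a configuration of at most $n$ events. In the next theorem, arc inscriptions may be computable functions, as in general coloured nets~\cite{JKW07}. The patterns of~\cite{MMU20} are a special case.

\begin{thm}[Optimal memory]\label{th:memory}
The least memory of a representation of $N$ is $\Theta(1)$, $\Theta(\log n)$, $\Theta(n)$ or $\Theta(n\log n)$, according as $g$ is bounded or falls under case \textup{(3)}, \textup{(2)} or \textup{(1)} of Theorem~\ref{th:growth}. A distributed representation attains this bound if $N$ has bounded degree or satisfies \textup{(F)}.
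\end{thm}
\begin{proof}
Distinct configurations need distinct markings, so the memory is at least $\log_2g(n)-1$. Conversely, enumerate the configurations in order of size. One token carrying the number of the current configuration gives a representation with memory $\log_2g(n)+O(1)$. The four orders now follow from Theorem~\ref{th:growth}. Under (F), Theorem~\ref{th:names} attains the bound.

Let the degree be at most $\Delta$. Call a condition $b$ \emph{consumable} if some event consumes it. Equivalently, $f(b)$ is active at $\mk([b])$, which is decidable. \emph{Keep} the consumable conditions, and the first postcondition of each event that has no consumable one. Number the conditions $b$ in order of $|[b]|$. Those with $|[b]|\le n$ have numbers $O(g(n))$.

Take the places and transitions of $N$, with these numbers as colours. A firing of $t$ consumes the preset of an event labelled $t$ and produces its kept postconditions. The mirror does the opposite. The marking for $C$ is the kept part of $\cut(C)$. It determines $C$, because every maximal event has a kept postcondition. The mirror of $e$ is enabled exactly when $e$ is maximal. So this is a distributed representation.

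It remains to show that its markings have boundedly many tokens. An antichain of $C$ has at most $\Delta$ events. Kept conditions that are not consumable come from maximal events, so there are at most $\Delta$ of them. Moreover, $C$ is a union of $\Delta$ chains. Suppose that $k$ events of one chain each have a consumable postcondition on $p$ in $\cut(C)$, and let $e$ be the last of them. Then $\mk([e])(p)\ge k$ and $p$ is active at $\mk([e])$. Hence $k\le B$ by Lemma~\ref{lem:active}(1).
\end{proof}

\begin{rem}\label{rem:price}
Distribution can cost memory. Under (W), some configuration with $O(k)$ events has $k$ pairwise independent moves. Its marking in a distributed representation has $k$ tokens that differ in place or colour, and listing them takes $\Omega(k\log k)$ bits. So, among distributed representations whose markings are stored as lists of tokens, Theorem~\ref{th:names} is also optimal under (W). An example is the net $a\pt a+a$, whose least memory is otherwise $\Theta(n)$.
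\end{rem}

\section{Deciding the Conditions}

We use two results on P/T nets, to which a finite control may be added. Both of the following problems are in \EXP.
\begin{itemize}
\item[(D1)] Given a set of places, is there for every $k$ a reachable marking with at least $k$ tokens on each of them? This is simultaneous unboundedness~\cite{Dem13}.
\item[(D2)] Are there firing sequences $m_0\xrightarrow{u}m_1\xrightarrow{v}m_2$ with $m_2\ge m_1$, subject to given upper and lower bounds on the numbers of occurrences of transitions in $u$ and in $v$? This is expressed by an increasing path formula~\cite{AH11}.
\end{itemize}
Coverability, termination, and the existence of a run that fires a given transition infinitely often all reduce to (D2). To apply these results, we need a certificate of conflict that mentions only a few tokens.

\begin{lem}\label{lem:conflict}
Let $C_1,C_2$ be configurations containing $A$ whose union is not conflict-free. There are events $e_i\in C_i$, a configuration $A'$ with $A\subseteq A'\subseteq C_1\cap C_2$, and a condition $b\in\cut(A')$ consumed by both events, such that either $f(e_1)\ne f(e_2)$ or some $b'\in\cut(A')$ lies below $e_1$ and not below $e_2$.
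\end{lem}
\begin{proof}
Choose $e_i\in C_i$ in direct conflict, such that no other pair $e_1'\le e_1$, $e_2'\le e_2$ is in direct conflict. Let $b$ be a common precondition, and put $A'=A\cup([e_1]\cap[e_2])$. Neither $e_i$ is in $A'$, and $b\in\cut(A')$.

If $f(e_1)=f(e_2)$, then $e_1$ has a precondition $c$ that $e_2$ lacks. Walk backwards from $c$ until we meet a condition $b'$ that is initial or produced by $A'$. It is consumed by some $e'\in[e_1]\setminus A'$, so $b'\in\cut(A')$ and $e'\notin[e_2]$. If $b'<e_2$, then $e'$ is in direct conflict with an event of $[e_2]$. By minimality these two events are $e_1$ and $e_2$. Then $b'=c$ is a precondition of $e_2$, a contradiction.
\end{proof}

\begin{thm}\label{th:complexity}
Each of the following questions about $N$ is \EXP-complete: whether it has a representation by a finite P/T net; whether it has one by a finite uncoloured net with inhibitor arcs; and whether its least memory is $O(1)$, whether it is $O(\log n)$, and whether it is $O(n)$.
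\end{thm}
\begin{proof}
For the upper bounds, it suffices to decide the conditions in Theorems~\ref{th:inh}, \ref{th:pt} and~\ref{th:growth}. Finiteness of $\U$ is termination.

\emph{Degree, \textup{(W)} and \textup{(F)}.} The degree is unbounded if and only if, for some $t$ and some input place $p$ of $t$, all markings $\pre t+kp$ are coverable. Property (W) says that the input places of some transition are simultaneously unbounded. Property (F) holds if and only if there are a non-unary $t$ and an input place $p$ of $t$ such that, for every $k$, some run sets aside $k$ tokens of $p$ and afterwards fires $t$ at least $k$ times. One direction follows from Lemma~\ref{lem:pump}. For the other, if (F) fails then a run has at most $|G|$ firings of $t$ with more than $h$ tokens on $p$. After adding a switch and counting places, all three questions are instances of (D1).

\emph{A test for conflict.} Take two copies of $N$ and a finite control. The control can \emph{follow} a bounded number of individual tokens: it withdraws them from their places, remembers where they are, and supplies them to firings as inputs. This takes polynomially many control states.

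The copies first move in lockstep. A \emph{test} selects a token $b$, and possibly another token $b'$, in both copies, and then lets the copies run independently. Copy $i$ must consume $b$ by a transition $t_i$. If no $b'$ was selected, we require $t_1\ne t_2$. Otherwise, the first copy must follow a causal path from $b'$ to its firing of $t_1$, and the second must leave $b'$ untouched up to and including its firing of $t_2$.

In either case the two firings are distinct events that share $b$. Conversely, by Lemma~\ref{lem:conflict}, any two conflicting configurations can be linearised so as to pass a test.

\emph{Cycle-compatibility.} Let the control return to its lockstep state at any time after a completed test, putting back the tokens it follows. Then $N$ fails to be cycle-compatible if and only if there are $u$ and $v$ as in (D2) such that $u$ starts no test and $v$ starts exactly one. Indeed, $m_2\ge m_1$ then says that the test was completed and that both copies performed a cycle from their common marking.

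\emph{Cycle-initiality.} We may assume that $N$ has bounded degree and is cycle-compatible. We claim that it fails to be cycle-initial if and only if there is an infinite causal chain $e_1<e_2<\cdots$ such that $e_1$ either
\begin{itemize}
\item[(a)] is in direct conflict with an event of $E(\emptyset)$, or
\item[(b)] consumes an initial condition that $E(\emptyset)$ does not consume.
\end{itemize}
Such a chain avoids $E(\emptyset)$. By Dickson's lemma, $\mk([e_i])\le\mk([e_j])$ for some $i<j$, and then $e_j\in E([e_i])\setminus E(\emptyset)$. Conversely, let $e\in E(A)\setminus E(\emptyset)$. An infinite chain starts at $e$ by Lemma~\ref{lem:period}(2). Let $e_1\le e$ be minimal outside $E(\emptyset)$. Each precondition of $e_1$ is initial or produced by $E(\emptyset)$. If one of them is consumed by $E(\emptyset)$, we have (a). Otherwise they are all initial by Lemma~\ref{lem:period}(4), and we have (b).

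For (a), run a test, and require the second copy to cover $m_0$ afterwards. The first copy follows a causal path from an output of $t_1$, and must extend it infinitely often. This is an instance of (D2). It misses no chain, because Lemma~\ref{lem:conflict} replaces $e_1$ only by an event below it.

For (b), follow one initial token of each marked place in turn. Ask whether some run consumes it and then covers $m_0$, and whether an infinite causal path starts from it. Both questions are instances of (D2).

\emph{Hardness.} Termination of P/T nets is \EXP-hard by Lipton's construction~\cite{Lip76,Esp98}. Adding a marked place that every transition consumes and restores makes all presets and postsets nonzero. Now add a place $q$ as an output of every transition, a marked place $r$, and the transition $q+r\pt r$. If the given net terminates, the new unfolding is finite and all five answers are positive. Otherwise, after $2k$ original firings the new transition can fire $k$ times, with at least $k$ conflicting choices each time. The growth is then $2^{\Theta(n\log n)}$, and all five answers are negative.
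\end{proof}

\section{Conclusions}

The closest earlier work is~\cite{MMU20}, whose semantics we have used unchanged. Reversing Petri nets, which attach histories to transitions, have been translated into coloured nets in the acyclic case~\cite{BGM18}. They have also been studied with cycles~\cite{BG21} and with multiple tokens~\cite{PP22}. Melgratti, Mezzina and Pinna~\cite{MMP24} use inhibitor arcs to capture reversible prime event structures. Their nets have a transition for each event, so they are infinite for infinite behaviours.

Two ingredients of this paper have relatives outside reversible computation. Conflicting cycles play the part that forks of repeatable sequences play in the study of trace boundedness by Chambart, Finkel and Schmitz~\cite{CFS16}. Their notion concerns firing sequences, so it also counts concurrent cycles, and it does not distinguish individual tokens. The Covering Lemma folds an unfolding onto a finite safe net. Nielsen and Thiagarajan~\cite{NT02} showed that such a net exists for every conflict-free regular event structure, and Chalopin and Chepoi~\cite{CC20} showed that regularity alone is not enough. Our covers allow conflict, and their ring structure is what makes them reversible with counters.

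We have determined, for every P/T net, whether its reversible version can do without colours and how much memory it needs. One question remains open. We know the optimal memory of a \emph{distributed} representation for nets of bounded degree, for nets satisfying (F) and, in the sense of Remark~\ref{rem:price}, for nets satisfying (W). For nets of unbounded degree that satisfy neither (F) nor (W), our memory-optimal representation is sequential, and the best distributed bound that we prove is $O(n\log n)$.

\end{document}
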